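\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ide}{\mathsf{Id}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\loc}{\mathsf{Rep}^{\mathsf{loc}}}
\newcommand{\Mod}{\text{-}\mathsf{Mod}}
\newcommand{\Vect}{\mathsf{Vect}_\Bbbk}
\newcommand{\Surf}{\mathsf{Surf}}
\newcommand{\Cyl}{\mathsf{Cyl}}
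\newcommand{\FPdim}{\mathsf{FPdim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}

\title{Constructing modular functors with local modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18M20, 18M15, 57K16}
\keywords{Commutative algebra, local module, modular functor, modular tensor category}

\begin{document}

\begin{abstract}
We prove that the local modules over any commutative algebra with trivial twist in a (non-semisimple) modular category form the circle category of a modular functor. The algebra need not be connected, separable, Frobenius or exact, and for an algebra with arbitrary twist we obtain an $r$-spin modular functor. This generalizes theorems of R.~Laugwitz and C.~Walton and of K.~Shimizu and H.~Yadav, in which the algebra is simple. In characteristic zero we also determine, for every ribbon finite tensor category, which commutative algebras with trivial twist yield modular functors. Examples with non-rigid circle categories are provided.
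\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to remove the hypotheses on the algebra from the construction of modular theories by local modules. Throughout, $\Bbbk$ is an algebraically closed field. A \emph{modular tensor category} is a non-degenerate ribbon finite tensor category, not necessarily semisimple. For a commutative algebra $A$ in such a category $\cC$, we write $\loc_\cC(A)$ for its braided category of local modules [Section~\ref{sec:local}].

In the semisimple setting, Kirillov and Ostrik gave conditions on $A$ under which $\loc_\cC(A)$ is again modular \cite{KO}. Laugwitz and Walton removed semisimplicity: $\loc_\cC(A)$ is modular if $A$ is \emph{rigid Frobenius}, that is, connected, commutative and special Frobenius \cite[Theorem~1.3]{LW}. Shimizu and Yadav then replaced separability by exactness \cite{SY1}, and by work of Coulembier, Stroi\'nski and Zorman the exact algebras are the finite products of simple ones \cite{CSZ}. Thus $\loc_\cC(A)$ is non-degenerate for every simple $A$, and is modular if $A$ is also symmetric Frobenius. For simple $A$ in a degenerate category, the M\"uger center of $\loc_\cC(A)$ was computed in \cite{SY2}.

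These results stop at products of simple algebras for a reason: for any other $A$, the category $\loc_\cC(A)$ is not rigid [Lemma~\ref{lem:rigid}]. Its M\"uger center also ceases to be informative, as $A=\Bbbk[x]/(x^2)$ in $\Vect$ shows. But the property that gives modular categories their name still makes sense. By Lyubashenko \cite{Lyu}, a modular tensor category is the \emph{circle category} of a \emph{modular functor}, a system of projective representations of mapping class groups that is compatible with sewing. Brochier and Woike classified modular functors without assuming rigidity, in terms of a condition in genus one \cite{BW}. We recall modular functors, and their $r$-spin version, in Section~\ref{sec:mf}. Our main result is that this form of modularity passes to local modules over every commutative algebra.

\begin{theorem}[Corollary~\ref{cor:main}]\label{thm:intro}
Let $\cC$ be a modular tensor category with twist $\theta$, and let $A$ be any commutative algebra in $\cC$.
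\begin{enumerate}[(1),font=\upshape]
\item If $\theta_A=\ide_A$, then $\loc_\cC(A)$ is the circle category of a finite modular functor with the same anomaly as that of $\cC$.
\item In general, let $r$ be the order of $\theta_A$, with $r=0$ if the order is infinite. Then $\loc_\cC(A)$ is the circle category of type $0$ of a finite $r$-spin modular functor. The remaining circle categories consist of the modules twisted by powers of $\theta_A$.
\end{enumerate}
\end{theorem}

The hypothesis in (1) is needed for $\theta$ to induce a twist on $\loc_\cC(A)$ at all, since $A$ is the unit object. We deduce Theorem~\ref{thm:intro} in Section~\ref{sec:main} from a closure theorem, in which the starting category need not be rigid or finite either.

\begin{theorem}[Theorem~\ref{thm:main}]
If $\cC$ is the circle category of a modular functor and $A$ is a commutative algebra in $\cC$ with trivial twist, then $\loc_\cC(A)$ is the circle category of a modular functor with the same anomaly.
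\end{theorem}

The new modular functor is obtained by inserting $A$ at all finite sets of discs in a surface and taking a colimit. This is a degree zero version of factorization homology, and the idea of proving sewing by excision comes from that theory \cite[Section~5.5]{Lur}, \cite{AF}. It is also analogous to the coinvariants of a vertex algebra \cite{FBZ}. For separable algebras in semisimple categories, local modules have been treated as a generalized orbifold \cite{MR}. Beyond rigidity, the Grothendieck--Verdier duality on local modules, which is genus zero information, is studied in \cite{CMSY}. M\"uller and Woike construct non-rigid modular functors with singularities, modelled on the combination of left and right movers \cite{MW}; the functors here are chiral and have no singularities.

Next, in Section~\ref{sec:nondeg}, we check that for a finite tensor category the existence of a modular functor forces non-degeneracy [Proposition~\ref{prop:nondeg}]. So Theorem~\ref{thm:intro} contains the theorem of Laugwitz and Walton [Remark~\ref{rem:recover}]. We then drop non-degeneracy of $\cC$ and obtain a necessary and sufficient condition.

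\begin{theorem}[Theorem~\ref{thm:criterion}]\label{thm:intro3}
Assume that $\operatorname{char}\Bbbk=0$. Let $A\neq0$ be a commutative algebra with trivial twist in a ribbon finite tensor category $\cC$. The following are equivalent.
\begin{enumerate}[(i),font=\upshape]
\item $\loc_\cC(A)$ is the circle category of a finite modular functor.
\item $\loc_\cC(A/\fm)$ is non-degenerate for every maximal ideal $\fm$ of $A$.
\item The M\"uger center of $\cC$ is $\Rep(G)$ for a finite group $G$, and $A$ contains the function algebra $\cO(G)$.
\end{enumerate}
\end{theorem}

In positive characteristic, (i) still implies (ii). We prove the converse except when the M\"uger center of $\cC$ is the representation category of a non-reduced group scheme. That case is left open [Question~\ref{ques}]; it does not affect Theorem~\ref{thm:intro}. We close in Section~\ref{sec:examples} with examples.

\section{Preliminaries on algebras and local modules}\label{sec:local}

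In this section, we fix terminology for local modules [Section~\ref{sec:twisted}] and recall when they are rigid [Section~\ref{sec:rigid}]. We refer to \cite{EGNO} for finite tensor categories. All monoidal categories are $\Bbbk$-linear and abelian, with tensor product right exact in each variable, and we suppress associators.

\subsection{Local and twisted modules}\label{sec:twisted}
Let $(\cC,\otimes,\one,c)$ be braided. A \emph{twist} is a natural automorphism $\theta$ of the identity functor with $\theta_\one=\ide$ and $\theta_{X\otimes Y}=c_{Y,X}c_{X,Y}(\theta_X\otimes\theta_Y)$. The \emph{M\"uger center} $\cC'$ consists of the objects $X$ with $c_{Y,X}c_{X,Y}=\ide$ for all $Y$. A braided finite tensor category is \emph{non-degenerate} if $\cC'=\Vect$.

Let $(A,m,u)$ be a commutative algebra in $\cC$. Then $\theta_A$ is an algebra automorphism.

\begin{definition}
Let $r\geq0$ satisfy $\theta_A^r=\ide_A$, and let $t\in\ZZ/r\ZZ$. A right $A$-module $(M,\rho)$ is \emph{$t$-twisted} if
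\[
\rho\, c_{A,M}\,c_{M,A}=\rho\,(\ide_M\otimes\theta_A^{\,t}).
\]
These modules form a category $\Rep^t_\cC(A)$. The $0$-twisted modules are called \emph{local}, and we put $\loc_\cC(A)=\Rep^0_\cC(A)$.
\end{definition}

See \cite{GRW} for a general theory of twisted modules. A local module $(N,\rho)$ is a bimodule with left action $\rho\,c_{A,N}$. By Pareigis \cite{Par}, $\loc_\cC(A)$ is braided monoidal under $\otimes_A$, with constraints induced from $\cC$ along the epimorphisms $M\otimes N\to M\otimes_AN$. If $\theta_A=\ide_A$, then $\theta$ induces a twist on $\loc_\cC(A)$.

If $B\to A$ is a morphism of commutative algebras, then $A$ is a commutative algebra in $\loc_\cC(B)$, and
\begin{equation}\label{eq:trans}
\loc_{\loc_\cC(B)}(A)\simeq\loc_\cC(A)
\end{equation}
compatibly with the tensor products, braidings and induced twists. Indeed, an action $M\otimes_BA\to M$ is the same as an action $M\otimes A\to M$ extending that of $B$, and locality can be tested on $M\otimes A$.

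\subsection{Rigidity}\label{sec:rigid}
We will use the following two results.

\begin{theorem}\label{thm:cited}
Let $\cC$ be a braided finite tensor category.
\begin{enumerate}[(1),font=\upshape]
\item \cite{CSZ} An algebra in $\cC$ is exact if and only if it has no nonzero nilpotent ideal, if and only if it is a finite product of simple algebras.
\item \cite{SY1} If $A$ is a simple (and hence exact) commutative algebra in $\cC$, then $\loc_\cC(A)$ is a braided finite tensor category. \qed
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:rigid}
For a commutative algebra $A$ in a braided finite tensor category $\cC$, the category $\loc_\cC(A)$ is rigid if and only if $A$ is a finite product of simple algebras.
\end{lemma}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:cited}(2). If $\loc_\cC(A)$ is rigid, its unit object is semisimple \cite[Theorem~4.3.8]{EGNO}. So every ideal $I$ of $A$ has a complementary ideal, which gives $I=IA=I^2$. Now apply Theorem~\ref{thm:cited}(1).
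\end{proof}

\section{Preliminaries on modular functors}\label{sec:mf}

Here we recall surfaces and sewing [Section~\ref{sec:surf}], modular functors [Section~\ref{sec:def}], and the braided structure on the circle category [Section~\ref{sec:genus0}]. General references are \cite[Chapter~5]{BK}, \cite{FS} and \cite{HR}. Fix an integer $r\geq0$. For ordinary modular functors take $r=1$, in which case all spin data below are trivial.

\subsection{Surfaces and sewing}\label{sec:surf}
A \emph{surface} $\Sigma$ is compact, smooth and oriented, and each boundary circle is an \emph{input} or an \emph{output}. A germ of a collar is parametrized by $\{1\leq|z|<1+\epsilon\}$ at each input and by $\{1-\epsilon<|z|\leq1\}$ at each output. An input is \emph{sewn} to an output by identifying points with the same coordinate. A \emph{sewing map} $f\colon\Sigma\to\Sigma'$ sews some, possibly no, pairs of circles and then applies a diffeomorphism that preserves the orientation and the remaining parametrizations.

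An \emph{$r$-spin structure} on $\Sigma$ is a principal $\ZZ/r\ZZ$-bundle over the circle bundle of tangent directions, with holonomy $1$ along each counterclockwise fiber. As part of the structure, each boundary circle carries a lift of the horizontal direction $\partial_x$ at $z=1$. The \emph{type} of the circle is the holonomy of the direction field $\partial_x$ along $|z|=1$, traversed counterclockwise. Only circles of equal type are sewn, and the bundles are glued so that the lifts match. Sewing maps and their isotopies come with lifts to the bundles. A $0$-spin structure amounts to a framing. A planar domain has a \emph{standard} $r$-spin structure, in which $\partial_x$ lifts globally.

We record the anomaly in the usual way \cite[Section~5.7]{BK}. Let $H(\Sigma)$ be the symplectic vector space $H_1(\Sigma;\mathbb{Q})$ modulo boundary classes. For a Lagrangian $\lambda\subset H(\Sigma)$ and a sewing map $f$, let $f_*\lambda\subset H(\Sigma')$ be the image of the preimage of $\lambda$ in $H_1(\Sigma;\mathbb{Q})$. The category $\Surf_r$ has as objects the $r$-spin surfaces with a Lagrangian. A morphism $(\Sigma,\lambda)\to(\Sigma',\lambda')$ is a pair $(f,n)$ of an isotopy class of sewing maps and an integer, and
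\[
(g,n')(f,n)=\big(gf,\;n+n'+\mu(g_*f_*\lambda,\,g_*\lambda',\,\lambda'')\big),
\]
where $\mu$ is the Maslov index. Disjoint union makes $\Surf_r$ symmetric monoidal.

If $f_*\lambda=\lambda'$, we write $f$ for $(f,0)$. Composition with such a morphism produces no Maslov term. All the auxiliary morphisms below are of this kind, so we omit Lagrangians from the notation.

\subsection{Modular functors}\label{sec:def}
Let $\Cyl_t$ be the annulus $\{\frac12\leq|z|\leq1\}$ with inner input and outer output, both of type $t$, where the two lifts are joined by a lift of $\partial_x$ along $[\frac12,1]$. Sewing $\Cyl_t$ to a circle of type $t$ and shrinking a collar radially gives a canonical morphism $\Sigma\sqcup\Cyl_t\to\Sigma$. So if $V$ is a symmetric monoidal functor from $\Surf_r$ to vector spaces, then $R_t:=V(\Cyl_t)$ is an associative algebra. It acts on $V(\Sigma)$ from the left at each output, and from the right at each input, of type $t$.

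\begin{definition}\label{def:mf}
Such a functor $V$ is an \emph{$r$-spin modular functor} if the following hold.
\begin{enumerate}
\item[(M1)] The algebras $R_t$ and all of these actions are unital.
\item[(M2)] If $f\colon\Sigma\to\Sigma'$ sews one input to one output, then $V(f)$ identifies $V(\Sigma')$ with the quotient of $V(\Sigma)$ that equates the actions at these two circles.
\end{enumerate}
For $r=1$ we call $V$ a \emph{modular functor}. The \emph{circle category of type $t$} is $R_t\Mod$. The morphisms $(\ide,1)$ act by a single scalar, the \emph{anomaly}. We call $V$ \emph{finite} if all $V(\Sigma)$ are finite-dimensional, and then we also use the term circle category for the finite-dimensional modules.
\end{definition}

This is the usual notion, written in terms of bimodules. Given a modular functor $Z$ with values in finite categories and right exact functors, choose a projective generator $P$ of its circle category and put $V(\Sigma)=\Hom(P^{\boxtimes l},Z(\Sigma)(P^{\boxtimes k}))$ for $\Sigma$ with $k$ inputs and $l$ outputs. Conversely, $Z(\Sigma)$ is the tensor product with the bimodule $V(\Sigma)$. Left exact conventions are related to these by linear duality.

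\subsection{Discs and the genus zero structure}\label{sec:genus0}
Let $\DD$ be the closed unit disc. A \emph{disc} in $\Sigma$ is an oriented embedding of $\DD$ into the interior of $\Sigma$, together with a lift of its direction field $\partial_x$. A \emph{configuration} $e$ is a finite set of disjoint discs. Removing their interiors gives a surface $\Sigma_e$ with new inputs of type $0$, and $H(\Sigma_e)=H(\Sigma)$. By isotopy extension, a path of configurations from $e$ to $e'$ gives an isomorphism $\Sigma_e\to\Sigma_{e'}$ that depends only on the homotopy class of the path. We call this isomorphism, and any map induced by it, \emph{transport}.

A disc in a planar domain is \emph{linear} if it has the form $z\mapsto\alpha z+\beta$ with $\alpha>0$ and $\beta$ real. Let $V$ be an $r$-spin modular functor. The functors
\[
(X_1,\dots,X_k)\longmapsto V(\DD_e)\otimes_{R_0^{\otimes k}}(X_1\otimes_\Bbbk\cdots\otimes_\Bbbk X_k),
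\]
for configurations $e$ of $k\geq 0$ linear discs, are the iterated tensor products of a braided monoidal structure on $R_0\Mod$. The associativity and unit constraints come from sewing and from transport through linear configurations. The braiding is transport along the counterclockwise half turn that exchanges two discs without rotating them. If $r=1$, the full counterclockwise rotation of a disc gives a twist. This is the standard description of algebras over the (framed) little discs operad; see \cite{SW} and \cite{BW}. We write $Q=\DD_{\{z/4-1/2,\;z/4+1/2\}}$ for the standard pair of pants.

We say that a braided monoidal category with a twist \emph{supports a modular functor} if it is equivalent, with this structure, to the circle category of a finite modular functor.

\begin{theorem}[\cite{Lyu}, \cite{KL}]\label{thm:lyu}
Every modular tensor category supports a modular functor. \qed
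\end{theorem}

Other constructions are given in \cite{BW} and, in characteristic zero, in \cite{HR}.

\section{Modular functors from categories of local modules}\label{sec:main}

In this section, we state the main result [Section~\ref{sec:result}], construct the functor [Section~\ref{sec:construct}], prove that it is compatible with sewing [Section~\ref{sec:sew}], and compute its circle categories [Section~\ref{sec:circle}].

\begin{notation}
Let $V$ be a modular functor, with $R=V(\Cyl_0)$ and circle category $\cC=R\Mod$. Let $A$ be a commutative algebra in $\cC$, and let $r\geq0$ satisfy $\theta_A^r=\ide_A$. We evaluate $V$ on $r$-spin surfaces by forgetting the $r$-spin structure.
\end{notation}

\subsection{Main result: Local modules inherit a modular functor}\label{sec:result}

\begin{theorem}\label{thm:main}
There is an $r$-spin modular functor $V_A$, together with a monoidal natural transformation $V\to V_A$, with the following properties.
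\begin{enumerate}[(1),font=\upshape]
\item The circle category of $V_A$ of type $t$ is $\Rep_\cC^t(A)$.
\item For $t=0$, this identifies the circle category with $\loc_\cC(A)$ as a braided monoidal category. If $r=1$, the twists agree as well.
\item $V_A$ has the same anomaly as $V$. If $V$ is finite and $A$ is finite-dimensional, then $V_A$ is finite.
\end{enumerate}
\end{theorem}

\begin{proof}
The functor is given in Definition~\ref{def:VA}. Lemma~\ref{lem:functor} provides the natural transformation, axiom (M1) and part (3). Axiom (M2) is Proposition~\ref{prop:sew}. Parts (1) and (2) are Propositions~\ref{prop:circle} and~\ref{prop:tensor}.
\end{proof}

Combining this with Theorem~\ref{thm:lyu} gives Theorem~\ref{thm:intro}.

\begin{corollary}\label{cor:main}
Let $A$ be a commutative algebra in a modular tensor category $\cC$, and let $\theta_A^r=\ide_A$ with $r\geq0$. Then the categories $\Rep^t_\cC(A)$ are the circle categories of a finite $r$-spin modular functor with the anomaly of $\cC$. In particular, if $\theta_A=\ide_A$, then $\loc_\cC(A)$ supports a modular functor. \qed
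\end{corollary}

Theorem~\ref{thm:main} also applies to commutative algebras in the ind-completion of $\cC$, for which the spaces $V_A(\Sigma)$ may be infinite-dimensional.

\subsection{The construction}\label{sec:construct}
For a configuration $e$ in an $r$-spin surface $\Sigma$, label every disc by $A$, that is, put
\[
V(\Sigma;e):=V(\Sigma_e)\otimes_{R^{\otimes e}}\textstyle\bigotimes_{d\in e}A,
\]
where the last tensor product is over $\Bbbk$. These spaces are related by three kinds of maps.
\begin{enumerate}
\item[(W1)] A path from $e$ to $e'$ gives the transport $V(\Sigma;e)\to V(\Sigma;e')$.
\item[(W2)] Let $e'$ arise from $e$ by replacing $d\in e$ with the two discs $z\mapsto d(z/4\pm1/2)$, with the lifts inherited from $d$. Then $\Sigma_{e'}$ is $\Sigma_e$ with $Q$ sewn in at $d$. By (M2), $V(\Sigma;e')$ is obtained from $V(\Sigma_e)$ by labelling $d$ with $A\otimes A$ and the other discs with $A$. So $m$ induces a map $V(\Sigma;e')\to V(\Sigma;e)$.
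\item[(W3)] Likewise, $\Sigma_{e\setminus\{d\}}$ is $\Sigma_e$ with $\DD$ sewn in at $d$, and $u$ induces a map $V(\Sigma;e\setminus\{d\})\to V(\Sigma;e)$.
\end{enumerate}

\begin{definition}\label{def:VA}
Let $V_A(\Sigma)$ be the colimit of the spaces $V(\Sigma;e)$ along all maps (W1)--(W3), with structure maps $\pi_e\colon V(\Sigma;e)\to V_A(\Sigma)$. Put $S_t:=V_A(\Cyl_t)$.
\end{definition}

The space of configurations of $k$ discs in a connected surface is connected, because a full rotation of a disc changes its lift by $1$.

\begin{lemma}\label{lem:functor}
$V_A$ is a symmetric monoidal functor on $\Surf_r$ satisfying \textnormal{(M1)}, and $\pi_\varnothing\colon V\to V_A$ is a monoidal natural transformation. Moreover, Theorem~\ref{thm:main}\textnormal{(3)} holds.
\end{lemma}

\begin{proof}
Let $(f,n)\colon\Sigma\to\Sigma'$ be a morphism, and choose a sewing map representing $f$. It embeds the interior of $\Sigma$, so it sends a configuration $e$ to a configuration $fe$. With the same integer $n$, it restricts to a morphism $\Sigma_e\to\Sigma'_{fe}$. By functoriality of $V$, the resulting maps $V(\Sigma;e)\to V(\Sigma';fe)$ commute with (W1)--(W3). They therefore induce $V_A(\Sigma)\to V_A(\Sigma')$. An isotopy $f_s$ gives a path $f_se$, and the maps defined by $f_0$ and $f_1$ differ by transport along this path. So by (W1) the induced map depends only on $(f,n)$. Compatibility with composition, naturality of $\pi_\varnothing$, and the claim on the anomaly hold on each $V(\Sigma;e)$, and so hold on the colimit.

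A configuration in $\Sigma\sqcup\Sigma'$ is a pair $(e,e')$, and its space is $V(\Sigma;e)\otimes_\Bbbk V(\Sigma';e')$. The maps (W1)--(W3) are composites of maps that involve only one factor. Hence $V_A(\Sigma\sqcup\Sigma')\cong V_A(\Sigma)\otimes_\Bbbk V_A(\Sigma')$. The coherence conditions are inherited from $V$, since the images of the $\pi_e$ span.

In particular, $\pi_\varnothing\colon R\to S_t$ is multiplicative. Given $e$, we may represent $\Sigma\sqcup\Cyl_t\to\Sigma$ by a map that is the identity on $\Sigma$ outside a collar missing $e$. So for $x\in R$, the element $\pi_\varnothing(x)$ acts on $\pi_e(v)$ as $x$ acts on $v$. Thus $\pi_\varnothing(1)$ acts as the identity at every boundary circle, which proves (M1).

Finally, let $d$ be a disc in a connected surface $\Sigma$. Every nonempty configuration can be moved to one that is obtained from $\{d\}$ by repeated subdivision as in (W2). The empty configuration maps to $\{d\}$ by (W3). So $\pi_{\{d\}}$ is surjective, and $V_A(\Sigma)$ is a quotient of $V(\Sigma_{\{d\}})\otimes_RA$. This gives finiteness.
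\end{proof}

\subsection{Sewing}\label{sec:sew}

\begin{proposition}\label{prop:sew}
The functor $V_A$ satisfies \textnormal{(M2)}.
\end{proposition}

\begin{proof}
Let $f\colon\Sigma\to\Sigma'$ sew an input and an output of type $t$ into a circle $\gamma\subset\Sigma'$. After composing with an isomorphism, we may assume that $f$ is the quotient map, with $f_*\lambda=\lambda'$ and $n=0$. Let $g_1,g_2\colon\Sigma\sqcup\Cyl_t\to\Sigma$ attach the cylinder at the two circles, and let $\Omega$ be the cokernel of $V_A(g_1)-V_A(g_2)$. Since $fg_1=fg_2$, the map $V_A(f)$ induces $\bar f\colon\Omega\to V_A(\Sigma')$. We must show that $\bar f$ is bijective.

Call a configuration in $\Sigma'$ \emph{clear} if it misses $\gamma$, that is, if it equals $fe$ for a configuration $e$ in $\Sigma$. By (M2) for $V$, the space $V(\Sigma';fe)$ is the quotient of $V(\Sigma;e)$ that equates the two actions of $R$. Every configuration can be moved to a clear one, so $\bar f$ is surjective. Moreover, $R$ acts on $V_A(\Sigma)$ through $S_t$, so $\pi_e$ descends to a map
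\[
\psi_{fe}\colon V(\Sigma';fe)\longrightarrow\Omega.
\]

\smallskip\noindent\emph{Claim.} If $T$ is transport along any path between clear configurations $e'$ and $e''$, then $\psi_{e''}T=\psi_{e'}$.

\smallskip
If the path stays clear, this is (W1) in $\Sigma$. Next, take a configuration $e$ in $\Sigma$ and a disc $d$ in $\Cyl_t$. Represent $g_1$ and $g_2$ by maps that are the identity on $\Sigma$ outside thin collars missing $e$. There is an isotopy from $fg_1$ to $fg_2$, supported in a thin annulus around $\gamma$, that slides the cylinder across $\gamma$. It gives a path from $e'=fg_1(e\sqcup\{d\})$ to $e''=fg_2(e\sqcup\{d\})$, which we call an \emph{elementary crossing}. For $w\in V(\Sigma\sqcup\Cyl_t;e\sqcup\{d\})$, transport along this path sends $V(fg_1)w$ to $V(fg_2)w$. The images of these two vectors under $\psi_{e'}$ and $\psi_{e''}$ are the classes of
\[
V_A(g_1)\,\pi_{e\sqcup\{d\}}(w)\qquad\text{and}\qquad V_A(g_2)\,\pi_{e\sqcup\{d\}}(w),
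\]
which agree in $\Omega$. By (M2) for $V$, the vectors $V(fg_1)w$ exhaust $V(\Sigma';e')$. So the claim holds for elementary crossings.

Given an arbitrary path, shrink the discs and perturb the path so that their centers cross $\gamma$ transversally and one at a time. This shows that the path is homotopic to a concatenation of clear paths, elementary crossings, and reversed elementary crossings. Transport depends only on the homotopy class, so the claim follows.

\smallskip
For an arbitrary configuration $e'$ in $\Sigma'$, define $\psi_{e'}$ by transporting to a clear configuration. By the claim, this is well defined and compatible with (W1). An isotopy of $\Sigma'$ that makes $e'$ clear does the same for the configurations obtained from $e'$ by subdividing or deleting a disc, and it commutes with the maps (W2) and (W3). So compatibility with these maps reduces to the clear case, where it holds by the definition of $V_A(\Sigma)$. We obtain $\psi\colon V_A(\Sigma')\to\Omega$, and $\psi\bar f=\ide$ by construction. Hence $\bar f$ is injective.
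\end{proof}

\subsection{The circle categories}\label{sec:circle}
So far we have used neither the commutativity of $A$ nor the condition $\theta_A^r=\ide_A$. They enter through the following description of loops.

Consider $\Cyl_t$ with the real interval $J=(\frac12,1)$, or $Q$ with $J=(-\frac14,\frac14)$. Call a configuration \emph{straight} if it consists of linear discs centered on $J$, whose lifts are obtained by moving the boundary lifts along the real axis. The straight configurations of $k$ discs form a contractible space. At such a base point, the fundamental group of the space of all configurations of $k$ discs is generated by the following loops:
\begin{enumerate}
\item[(L1)] the half turns that exchange two adjacent discs;
\item[(L2)] for each input, the loop in which the nearest disc circles that input counterclockwise without rotating and then makes $t$ clockwise rotations, where $t$ is an integer representing the type of the input;
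\item[(L3)] the loops in which one disc makes $r$ full rotations.
\end{enumerate}
Indeed, up to homotopy this space fibers over the space of unordered sets of $k$ points, with fiber $(\mathbb{R}/r\ZZ)^k$. The loops (L3) generate the fundamental group of the fiber. The loops (L1) and (L2) lift the standard generators of the braid group of a disc with one or two holes; see, e.g., \cite{All}.

\begin{proposition}\label{prop:circle}
There is an isomorphism of categories $S_t\Mod\cong\Rep^t_\cC(A)$ that commutes with the forgetful functors to $\cC$.
\end{proposition}

\begin{proof}
By the definition of $S_t$, extending an $R$-module $M$ to an $S_t$-module amounts to giving morphisms
\[
\rho_e\colon V(\Cyl_t;e)\otimes_RM\longrightarrow M
\]
in $\cC$ that are compatible with (W1)--(W3) and satisfy
\begin{equation}\label{eq:stack}
\rho_\varnothing=\ide_M,\qquad \rho_{e*e'}=\rho_e\,(\ide\otimes\rho_{e'}).
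\end{equation}
Here $e*e'$ is the configuration obtained by sewing a cylinder containing $e'$ to the input of a cylinder containing $e$.

If $e$ is straight with $k$ discs, the source of $\rho_e$ is $M\otimes A^{\otimes k}$, and we write $\rho_k$ for $\rho_e$. Put $\rho=\rho_1$. By \eqref{eq:stack}, $\rho_k=\rho\,(\rho_{k-1}\otimes\ide_A)$. So by (W1), the morphism $\rho$ determines the whole family. Compatibility with (W2) and (W3) says that $\rho$ is associative and unital. Compatibility with the loop (L2) gives
\[
\rho\,c_{A,M}\,c_{M,A}\,(\ide_M\otimes\theta_A^{-t})=\rho.
\]
Thus $(M,\rho)$ is a $t$-twisted module.

Conversely, let $(M,\rho)$ be $t$-twisted, and let $\rho_k$ be the iterated action. It is invariant under (L1) because $A$ is commutative, under (L2) because $M$ is $t$-twisted, and under (L3) because $\theta_A^r=\ide_A$. So we may define $\rho_e$ by transport along any path to a straight configuration, and this family is compatible with (W1). The conditions (W2) and (W3) are preserved by transport of $e$, and \eqref{eq:stack} is preserved by transport of $e$ and of $e'$ in their own cylinders. So it suffices to check them for straight configurations, where they follow from the module axioms.

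Finally, a morphism in $\cC$ commutes with all $\rho_e$ if and only if it commutes with $\rho$.
\end{proof}

\begin{proposition}\label{prop:tensor}
The isomorphism $S_0\Mod\cong\loc_\cC(A)$ is one of braided monoidal categories, and it preserves twists if $r=1$.
\end{proposition}

\begin{proof}
For local modules $M$ and $N$, let
\[
M\odot N:=V_A(Q)\otimes_{S_0\otimes_\Bbbk S_0}(M\otimes_\Bbbk N)
\]
be their tensor product in $S_0\Mod$. Let $\iota\colon M\otimes N\to M\odot N$ be the morphism in $\cC$ induced by $\pi_\varnothing$. We first show that $\iota$ induces an isomorphism $M\otimes_AN\cong M\odot N$.

A morphism $M\odot N\to Y$ in $\cC$ is a family
\[
\phi_e\colon V(Q;e)\otimes_{R\otimes_\Bbbk R}(M\otimes_\Bbbk N)\longrightarrow Y
\]
that is compatible with (W1)--(W3) and is balanced at both inputs. The latter means that if a cylinder containing $e'$ is sewn to an input, then $\phi_{e*e'}$ is $\phi_e$ precomposed with the action $\rho_{e'}$ on the module at that input. For straight $e$ with $k$ discs, write $\phi_k\colon M\otimes A^{\otimes k}\otimes N\to Y$. Sliding all discs along $J$ into a collar of the left input gives
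\begin{equation}\label{eq:phi}
\phi_k=\phi_0\,(\rho_k\otimes\ide_N).
\end{equation}
So $\phi_0$ determines the family. We can also slide a single disc into a collar of the right input. There it lies on the negative real axis, a half turn away from the straight position, so it acts by $\rho_N\,c_{A,N}$. Hence $\phi_0(\rho_M\otimes\ide_N)=\phi_0(\ide_M\otimes\rho_Nc_{A,N})$, that is, $\phi_0$ factors through $M\otimes_AN$.

Conversely, suppose that $\phi_0$ factors through $M\otimes_AN$, and define $\phi_k$ by \eqref{eq:phi}. As in Proposition~\ref{prop:circle}, it is invariant under (L1), under (L3), and under (L2) at the left input. For $k\geq1$ we also have $\phi_k=\phi_0(\rho_{k-1}\otimes\rho_Nc_{A,N})$. So $\phi_k$ is invariant under (L2) at the right input, because $N$ is local. We can therefore define $\phi_e$ for all $e$ by transport. To check the remaining conditions, we may move $e$ to a straight position. We may move $e'$ to the positive real axis at the left input, and to the negative real axis at the right input. The conditions then follow from the module axioms and the factorization of $\phi_0$. This proves that $M\otimes_AN\cong M\odot N$ in $\cC$.

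The action of $A$ on $M\odot N$ is given by a disc on the positive real axis near the output. This disc slides along the axis into a collar of the right input, where it acts by $\rho_N$. So the isomorphism is $A$-linear.

The associativity constraint and braiding of $S_0\Mod$, and its twist if $r=1$, are induced by morphisms of surfaces. As $\pi_\varnothing$ is a monoidal natural transformation, the maps $\iota$ and their iterates intertwine these constraints with those of $\cC$. Since the maps $\iota$ are epimorphisms, this property characterizes the constraints of $\loc_\cC(A)$. Lastly, the unit of a monoidal category is determined by its tensor product and associativity constraint.
\end{proof}

\section{Connections to non-degeneracy}\label{sec:nondeg}

In this section, we compare Theorem~\ref{thm:main} with the earlier results for rigid categories [Section~\ref{sec:compare}]. We then allow the ambient category to be degenerate [Section~\ref{sec:criterion}].

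\subsection{Rigid circle categories}\label{sec:compare}
The next statement is close to \cite[Theorem~5.11]{Woi}, which assumes compatibility with orientation reversal. We give a direct proof of the form that we need.

\begin{proposition}\label{prop:nondeg}
A braided finite tensor category $\cD$ with a twist that supports a modular functor is non-degenerate.
\end{proposition}

\begin{proof}
Let $V$ be the modular functor and put $R=V(\Cyl_0)$. Identify $\cD\boxtimes\cD$ with the category of finite-dimensional $R\otimes_\Bbbk R$-modules. The pair of pants $Q$ gives the tensor product functor $F\colon\cD\boxtimes\cD\to\cD$. It is exact and kills no simple object, so it is faithful.

Let $U$ be the annulus with two outputs, and put $\Delta=V(U)\in\cD\boxtimes\cD$. Sewing an annulus with two inputs to the second output of $U$ gives a cylinder. By (M2), $R$ is therefore a quotient of a sum of copies of $\Delta$, as a module over the first copy of $R$. Let $I\subset R$ be the annihilator of the simple module $\one$, and put $\Delta_0=(I\otimes_\Bbbk R)\Delta$. It follows that
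\[
\Delta/\Delta_0\cong\one\boxtimes Z\qquad\text{for some } Z\neq0.
\]

Take $X\in\cD'$, and consider the exact endofunctors $T_1=(-\otimes X)\boxtimes\ide$ and $T_2=\ide\boxtimes(X\otimes-)$. Let $d_1$ be a linear disc on the positive real axis in the collar of the first output of $U$. Let $d_2$ be a linear disc on the negative real axis in the collar of the second output. Then $V(U_{\{d_i\}})\otimes_RX\cong T_i\Delta$. Moving $d_1$ to $d_2$ along an embedded arc in $U$ gives an isomorphism $\varphi\colon T_1\Delta\to T_2\Delta$.

Now sew $U$ to both inputs of $Q$, which gives a torus $\Sigma$ with one output. In $\Sigma$, transport along the above path is $F(\varphi)$. We can also move $d_1$ to $d_2$ along the real axis of $Q$. Transport along this second path is the component $\alpha_\Delta$ of the natural isomorphism $\alpha\colon FT_1\to FT_2$ given by associativity.

Together, the two paths run once along a simple closed curve, which has a neighborhood diffeomorphic to $\Cyl_0$. After modifying the first path by full rotations of the disc, we may assume that the resulting loop circles this cylinder once without rotating. On $V((\Cyl_0)_{\{d\}})\otimes_RX\cong R\otimes X$, such a loop acts by the double braiding or its inverse, hence trivially. By (M2), it also acts trivially on $V(\Sigma_{\{d\}})\otimes_RX$. Therefore $F(\varphi)=\alpha_\Delta$.

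By naturality, $\alpha_\Delta$ maps $FT_1\Delta_0$ onto $FT_2\Delta_0$. Since $F$ is exact and faithful, $\varphi$ maps $T_1\Delta_0$ onto $T_2\Delta_0$. Passing to quotients gives
\[
X\boxtimes Z\cong\one\boxtimes(X\otimes Z).
\]
Restricting to the first copy of $R$ shows that $X$ is a direct sum of copies of $\one$.
\end{proof}

\begin{remark}\label{rem:recover}
Let $A$ be a rigid Frobenius algebra in a modular tensor category $\cC$. Then $\theta_A=\ide_A$ and $\loc_\cC(A)$ is a ribbon finite tensor category; these parts of \cite[Sections~3.3 and~4.3]{LW} do not use non-degeneracy. Corollary~\ref{cor:main} and Proposition~\ref{prop:nondeg} now give \cite[Theorem~1.3]{LW}. The same argument recovers the non-degeneracy statement of \cite{SY1} for simple algebras with trivial twist in modular tensor categories. The proof in \cite{LW} instead passes through a factorization of the monoidal center of the category of all $A$-modules, which relies on that category being rigid.
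\end{remark}

\subsection{Degenerate ambient categories}\label{sec:criterion}
For a finite group scheme $G$, let $\cO(G)$ be its function algebra. Under left translation, it is a simple commutative algebra in $\Rep(G)$, and all of its modules in $\Rep(G)$ are direct sums of copies of $\cO(G)$.

\begin{theorem}\label{thm:criterion}
Let $A\neq0$ be a commutative algebra with $\theta_A=\ide_A$ in a ribbon finite tensor category $\cC$. Consider the following statements.
\begin{enumerate}[(a),font=\upshape]
\item $\loc_\cC(A)$ supports a modular functor.
\item $\loc_\cC(A/\fm)$ is non-degenerate for every maximal ideal $\fm$ of $A$.
\item $\cC'\simeq\Rep(G)$ as a symmetric category, for a finite group scheme $G$, and there is an algebra morphism $\cO(G)\to A/\fm$ for every maximal ideal $\fm$.
\item $\cC'\simeq\Rep(G)$ as in \textnormal{(c)}, and there is an algebra morphism $\cO(G)\to A$.
\end{enumerate}
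Then \textnormal{(d)} $\Rightarrow$ \textnormal{(a)} $\Rightarrow$ \textnormal{(b)} $\Rightarrow$ \textnormal{(c)}. If $G$ is reduced, then \textnormal{(c)} $\Rightarrow$ \textnormal{(d)}. In particular, all four statements are equivalent in characteristic zero.
\end{theorem}

\begin{proof}
(d) $\Rightarrow$ (a). The algebra $O=\cO(G)$ is simple in $\cC$, so it embeds in $A$, and $\theta_O=\ide_O$. By Theorem~\ref{thm:cited}(2), $\cD=\loc_\cC(O)$ is a braided finite tensor category. We recall why it is modular.

Since $O\in\cC'$, the free module functor $X\mapsto X\otimes O$ is a braided monoidal functor $\cC\to\cD$ that preserves twists. So the ribbon identity $\theta_{Y^*}=(\theta_Y)^*$ holds for free modules. Every $M\in\cD$ is a quotient of a free module $Y$, and then $M^*\subset Y^*$. By naturality, the identity holds for $M$. Next, under the isomorphism $M\otimes_O(X\otimes O)\cong M\otimes X$, the double braiding of $\cD$ becomes that of $\cC$. So if $M\in\cD'$, then $M$ is an $O$-module in $\cC'$, and hence a sum of copies of $O$.

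Thus $\cD$ is modular. Now apply Corollary~\ref{cor:main} to the algebra $A$ in $\cD$, and use \eqref{eq:trans}.

\smallskip
(a) $\Rightarrow$ (b). The quotient $A/\fm$ is a commutative algebra with trivial twist in $\loc_\cC(A)$. By Theorem~\ref{thm:main} and \eqref{eq:trans}, $\loc_\cC(A/\fm)$ supports a modular functor. It is a finite tensor category by Theorem~\ref{thm:cited}(2), so Proposition~\ref{prop:nondeg} applies.

\smallskip
(b) $\Rightarrow$ (c). Put $B=A/\fm$. For $X\in\cC'$, the module $X\otimes B$ is local and lies in $\loc_\cC(B)'\simeq\Vect$. So $\omega\colon X\mapsto X\otimes B$ is a symmetric fiber functor on $\cC'$. By Tannakian reconstruction, $\cC'\simeq\Rep(G)$ for a finite group scheme $G$. Fix one such equivalence. For every $\fm$, the algebra $\omega(\cO(G))$ is a nonzero finite-dimensional commutative $\Bbbk$-algebra, so it has a homomorphism to $\Bbbk$. This is an algebra morphism $\cO(G)\otimes B\to B$, which we restrict to $\cO(G)$.

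\smallskip
(c) $\Rightarrow$ (d) for reduced $G$. Here $G$ is a finite group. Let $N$ be the largest nilpotent ideal of $A$. By Theorem~\ref{thm:cited}(1), $\bar A=A/N$ is a product of simple quotients of $A$. So there is an algebra morphism $j\colon O=\cO(G)\to\bar A$.

The group $G$ acts on the algebra $O$ in $\cC$ by right translation, and the maps $m(g\otimes\ide_O)$ give an isomorphism $O\otimes O\cong\prod_{g\in G}O$. By base change along $j$,
\[
O\otimes\bar A\cong\textstyle\prod_{g\in G}\bar A,
\]
and $G$ permutes the factors transitively. The algebra $O\otimes A$ is commutative, since $O\in\cC'$. Let $I_g\subset O\otimes A$ be the kernel of the projection to the $g$-th factor. These ideals are pairwise comaximal, and their intersection $O\otimes N$ is nilpotent. So for large $n$, the ideals $I_g^n$ are pairwise comaximal and have zero product. By the Chinese remainder theorem,
\[
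O\otimes A\cong\textstyle\prod_{g\in G}A_g,\qquad A_g:=(O\otimes A)/I_g^n.
\]
As $G$ permutes these factors transitively and $\FPdim(O)=|G|$, we get $\FPdim(A_1)=\FPdim(A)$.

The image of $I_1$ in $O\otimes\bar A$ is idempotent, so $A_1/A_1N\cong\bar A$. Thus the algebra morphism $A\to A_1$ is surjective modulo $N$. It is then surjective because $N$ is nilpotent, and it is an isomorphism by comparing Frobenius--Perron dimensions. The composite $O\to A_1\cong A$ is the required morphism.
\end{proof}

For simple $A$, the equivalence of (b) and (c) also follows from the description of the M\"uger center in \cite{SY2}.

\section{Examples}\label{sec:examples}

We illustrate Corollary~\ref{cor:main} with square-zero extensions [Section~\ref{sec:square}] and with computations in genus one [Section~\ref{sec:torus}]. We end with the case that Theorem~\ref{thm:criterion} leaves open [Section~\ref{sec:charp}].

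\subsection{Square-zero extensions}\label{sec:square}
Let $X\neq0$ be any object of a modular tensor category $\cC$. Then $A=\one\oplus X$, with zero multiplication on $X\otimes X$, is a commutative algebra. If $\theta_X^r=\ide_X$, we obtain a finite $r$-spin modular functor. By Lemma~\ref{lem:rigid}, its circle category of type $0$ is not rigid.

\begin{example}
Let $\operatorname{char}\Bbbk=0$, and let $q$ be a root of unity of odd order $\ell\geq3$. Laugwitz and Walton conjecture that the modular category of $u_q(\mathfrak{sl}_2)$-modules has no rigid Frobenius algebra other than $\one$ \cite[Section~6.3]{LW}. The simple module $X$ of highest weight $\ell-2$ lies in the block of $\one$, so $\theta_X=\ide_X$. Hence the local modules over $\one\oplus X$ support a modular functor.
\end{example}

\subsection{Computations in genus one}\label{sec:torus}
By (M2), the value of $V_A$ on the torus obtained by sewing the two ends of $\Cyl_t$ is $S_t/[S_t,S_t]$. This space depends only on the category $\Rep_\cC^t(A)$. For $r=1$ it carries a projective action of $\mathrm{SL}_2(\ZZ)$, and the map $R/[R,R]\to S_0/[S_0,S_0]$ is equivariant. Assume here that $\operatorname{char}\Bbbk=0$.

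\begin{example}
Let $\cC$ be the pointed modular category of a finite abelian group $\Gamma$ with a non-degenerate quadratic form. Let $h\in\Gamma$ be isotropic of order $n$, and take $A=\Bbbk[x]/(x^l)$ with $x$ in degree $h$. A module is local if and only if $x$ acts by zero on all degrees outside $h^\perp$. So $\loc_\cC(A)$ has one block $\Vect$ for each element of $\Gamma\setminus h^\perp$. For each of the $|\Gamma|/n^2$ cosets in $h^\perp/\langle h\rangle$, it also has a direct summand given by the cyclic quiver with $n$ vertices modulo paths of length $l$. Counting vertices and cycles up to rotation gives
\[
\dim_\Bbbk V_A(\text{torus})=|\Gamma|+\frac{|\Gamma|}{n^2}\left\lfloor\frac{l-1}{n}\right\rfloor .
\]
\end{example}

\begin{example}
Let $\cC$ be an Ising category, with simple objects $\one,\psi,\sigma$. Take the square-zero extension $A=\one\oplus\psi$. Since $\theta_\psi=-1$, we have $r=2$. On a local module, $\psi$ acts by zero on the $\sigma$-component. On a $1$-twisted module, it acts by zero on the other two components. So, up to Morita equivalence, $S_0$ is the product of $\Bbbk$ with the algebra of the cyclic quiver with two vertices modulo paths of length two, and $S_1=\Bbbk\times\Bbbk\times\Bbbk[x]/(x^2)$. Sewing the ends of $\Cyl_0$ gives an even spin torus, and sewing those of $\Cyl_1$ gives the odd one. Hence $V_A$ has dimension $3$ on an even spin torus and dimension $4$ on the odd one. In particular, $V_A$ does depend on the spin structure.
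\end{example}

\subsection{On non-reduced M\"uger centers}\label{sec:charp}
Condition (d) of Theorem~\ref{thm:criterion} is not necessary in characteristic $p>0$. Let $\cC=\Rep(\mu_p)$ be the category of $\ZZ/p\ZZ$-graded vector spaces, and let $K=\Bbbk[\epsilon]/(\epsilon^2)$. Take $A=K[x]/(x^p-1-\epsilon)$ with $x$ in degree $1$. Then $\loc_\cC(A)$ is the category of finite-dimensional $K$-modules, which supports a modular functor by Corollary~\ref{cor:main} applied to $\Vect$. But no element of $A$ of degree $1$ has $p$-th power $1$, so (d) fails. This prompts the following question, which we have not been able to settle.

\begin{question}\label{ques}
In Theorem~\ref{thm:criterion}, does (b) imply (a) when $G$ is not reduced?
\end{question}

\begin{thebibliography}{CMSY}

\bibitem[All]{All} D.~Allcock, \emph{Braid pictures for Artin groups}, Trans. Amer. Math. Soc. \textbf{354} (2002).

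\bibitem[AF]{AF} D.~Ayala and J.~Francis, \emph{Factorization homology of topological manifolds}, J. Topol. \textbf{8} (2015).

\bibitem[BK]{BK} B.~Bakalov and A.~Kirillov, Jr., \emph{Lectures on tensor categories and modular functors}, Amer. Math. Soc., 2001.

\bibitem[BW]{BW} A.~Brochier and L.~Woike, \emph{A classification of modular functors via factorization homology}, arXiv:2212.11259.

\bibitem[CSZ]{CSZ} K.~Coulembier, M.~Stroi\'nski, and T.~Zorman, \emph{Simple algebras and exact module categories}, preprint, 2025.

\bibitem[CMSY]{CMSY} T.~Creutzig, R.~McRae, K.~Shimizu, and H.~Yadav, \emph{Commutative algebras in Grothendieck--Verdier categories, rigidity, and vertex operator algebras}, arXiv:2409.14618.

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik, \emph{Tensor categories}, Amer. Math. Soc., 2015.

\bibitem[FBZ]{FBZ} E.~Frenkel and D.~Ben-Zvi, \emph{Vertex algebras and algebraic curves}, 2nd ed., Amer. Math. Soc., 2004.

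\bibitem[FS]{FS} J.~Fuchs and C.~Schweigert, \emph{Consistent systems of correlators in non-semisimple conformal field theory}, Adv. Math. \textbf{307} (2017).

\bibitem[GRW]{GRW} A.~M.~Gainutdinov, I.~Runkel, and B.~Wang, \emph{Crossed-module crossed braided categories}, arXiv:2609.07626.

\bibitem[HR]{HR} A.~Hofer and I.~Runkel, \emph{Modular functors from non-semisimple 3d TFTs}, arXiv:2405.18038.

\bibitem[KL]{KL} T.~Kerler and V.~Lyubashenko, \emph{Non-semisimple topological quantum field theories for 3-manifolds with corners}, Lecture Notes in Math. 1765, Springer, 2001.

\bibitem[KO]{KO} A.~Kirillov, Jr. and V.~Ostrik, \emph{On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories}, Adv. Math. \textbf{171} (2002).

\bibitem[LW]{LW} R.~Laugwitz and C.~Walton, \emph{Constructing non-semisimple modular categories with local modules}, arXiv:2202.08644.

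\bibitem[Lur]{Lur} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Lyu]{Lyu} V.~Lyubashenko, \emph{Ribbon abelian categories as modular categories}, J. Knot Theory Ramifications \textbf{5} (1996).

\bibitem[MR]{MR} V.~Mulevi\v{c}ius and I.~Runkel, \emph{Constructing modular categories from orbifold data}, arXiv:2002.00663.

\bibitem[MW]{MW} L.~M\"uller and L.~Woike, \emph{Modular functors with singularities from vertex operator algebras beyond rigidity and finiteness}, arXiv:2608.28579.

\bibitem[Par]{Par} B.~Pareigis, \emph{On braiding and dyslexia}, J. Algebra \textbf{171} (1995).

\bibitem[SW]{SW} P.~Salvatore and N.~Wahl, \emph{Framed discs operads and Batalin--Vilkovisky algebras}, Q. J. Math. \textbf{54} (2003).

\bibitem[SY1]{SY1} K.~Shimizu and H.~Yadav, \emph{Commutative exact algebras and modular tensor categories}, preprint, 2024.

\bibitem[SY2]{SY2} K.~Shimizu and H.~Yadav, \emph{Transparent subalgebras and local module categories}, arXiv:2608.19153.

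\bibitem[Woi]{Woi} L.~Woike, \emph{Reflection equivariance and the Heisenberg picture for spaces of conformal blocks}, preprint, 2025.

\end{thebibliography}

\end{document}
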